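# Sharp prophet inequalities for minimization with few choices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the min prophet problem, independent costs arrive online and the algorithm pays the smallest cost it accepts. Let $M$ bound the ratio of the smallest mean to the expected minimum. We determine how many acceptances are needed for any fixed competitive ratio $C>1$ when the budget must hold on every run. The answer is $e\ln\ln M-\frac32\ln\ln\ln M+O(1)$ for i.i.d. costs, $(2+o(1))\sqrt{\ln M/\ln\ln M}$ in random order, and $\Theta(\ln M)$ in adversarial order. We also determine the expected number of acceptances needed in each model, up to constant factors. This settles both open problems of Azar, Biran and Fiat.

The i.i.d. result comes from a stopping rule that reproduces the distribution of the prophet's cost exactly. The rule gives the optimal exponent of $M$ for every number of samples and every budget. It also gives a guarantee with no dependence on $M$: with $(1+\varepsilon)n$ samples, $\log^* n+O_\varepsilon(1)$ acceptances are necessary and sufficient to match a prophet who has $n$ samples.

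## 1. Introduction

### 1.1 The model

Independent nonnegative costs $X_1,\dots,X_n$ with known distributions arrive one at a time. The algorithm sees the index and value of each cost and must accept or reject it immediately. It may randomize. It pays the smallest accepted value, or $\infty$ if it accepts nothing.

Let $\mathrm{ALG}$ be its expected payment and let $\mathrm{OPT}=\mathbb E\min_iX_i\in(0,\infty)$. The algorithm is *$C$-competitive* if $\mathrm{ALG}\le C\cdot\mathrm{OPT}$. It has *hard budget* $k$ if it never accepts more than $k$ costs. The *spread* of an instance is
$$\min_i\mathbb EX_i\,/\,\mathrm{OPT}.$$

We consider three models: i.i.d. costs, arbitrary costs in uniformly random order, and arbitrary costs in an adversarial order fixed in advance.

### 1.2 Previous results

With one acceptance, no constant ratio is possible even for i.i.d. costs [EHLM17]. Positive results for restricted classes of distributions appear in [AGS04, LM24, LM25]. For one acceptance and i.i.d. costs in $[1,b]$, Li and Wu [LW26] showed that the optimal ratio is $b^{(1-1/n)^n}$, up to a factor $1+\ln b$.

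Azar, Biran and Fiat [ABF26] introduced the spread $M$ and proved the following about constant-competitive algorithms.

- In random order, $O(\min\{\ln\ln M,\ln n\})$ acceptances suffice in expectation.
- For i.i.d. costs, $\Omega(\min\{\frac{\ln\ln M}{\ln\ln\ln M},\frac{\ln n}{\ln\ln n}\})$ are needed in expectation.
- If the spread is unrestricted, adversarial order needs $\Omega(n/\ln n)$ in expectation, and a hard budget must be $n$ even for i.i.d. costs.

They posed two open problems.

1. Do $O(\min\{\ln\ln M,n/\ln n\})$ expected acceptances suffice in adversarial order?
2. Does a hard budget of $O(\min\{\ln\ln M,n\})$ suffice for i.i.d. costs?

Azar and Biran [AB26] later studied extra samples. In the i.i.d. case they showed that an algorithm with one acceptance needs $\Theta(\log\log(M/\varepsilon))$ copies of the instance to be $(1+\varepsilon)$-competitive.

### 1.3 New results

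**Theorem 1.** Fix $C>1$ and let $M\to\infty$. The number of acceptances necessary and sufficient to be $C$-competitive on all instances of spread at most $M$ is as follows. Implied constants depend only on $C$.

| Model | Hard budget | In expectation |
|---|---|---|
| i.i.d. | $e\ln\ln M-\frac32\ln\ln\ln M+O(1)$ | $\Theta(\ln\ln M)$ |
| Random order | $(2+o(1))\sqrt{\ln M/\ln\ln M}$ | $\Theta(\ln\ln M)$ |
| Adversarial order | $\Theta(\ln M)$ | $\Theta(\ln M)$ |

If $n\ge 2$ is also prescribed, the last column becomes $\Theta(\min\{\ln n,\ln\ln M\})$ in the first two rows and $\Theta(\min\{n,\ln M\})$ in the third.

So the answer to Problem 1 is no, and the answer to Problem 2 is yes. Under a hard budget, the three models have three different growth rates. Of the bounds in the table, [ABF26] contains the expected upper bound $O(\ln\ln M)$, for $C\ge2$.

The i.i.d. hard-budget entry follows from a general inequality in which the prophet has $n\ge2$ samples and the algorithm has $m$. Define $a(m,j)=a_n(m,j)$ by
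$$a(0,j)=a(m,0)=n,\qquad a(m,j)=a(m-1,j)\Big(1-\frac1{a(m-1,j-1)}\Big)_+ ,\tag{1}$$
where $x_+=\max\{x,0\}$ and $1/0=\infty$.

**Theorem 2.** Let $m,k\ge1$, $M>1$ and $\alpha=a_n(m,k)/(n-1)$. Consider algorithms with $m$ i.i.d. samples and hard budget $k$, and let $\mathrm{OPT}$ be the expected minimum of $n$ samples. Let $R$ be the worst-case ratio of the best such algorithm, over distributions with $\mathbb EX\le M\cdot\mathrm{OPT}$.

- **(a)** If $\alpha=0$, then for every distribution some algorithm pays stochastically at most the minimum of $n$ samples.
- **(b)** If $\alpha>0$, then
$$\frac{M^\alpha-1}{2\ln M}\ \le\ R\ \le\ \Big(\frac{eM}{\alpha}\Big)^\alpha\ \le\ eM^\alpha .$$
- **(c)** If $\alpha>0$ and $m=n$, then also $R\ge e^{-31}\dfrac{M^\alpha-1}{\alpha\ln M}$.

Thus $\alpha$ is the exact exponent of $M$. For $k=1$ and $m=n$ it equals $(1-1/n)^{n-1}$, and that case essentially follows from the arguments of [LW26].

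For $m=n\to\infty$, the exponents for $k=1,2,3$ tend to $e^{-1}$, $e^{1-e}$ and $0.0979\ldots$. The same numbers occur in the maximization inequalities of Assaf, Goldstein and Samuel-Cahn [AGS02]. We find their asymptotics through the height of random recursive trees.

With a few extra samples, the dependence on $M$ disappears. Here $\log^*$ denotes the iterated logarithm.

**Theorem 3.** Give the algorithm $n+d$ i.i.d. samples, where $1\le d\le n$. There is an integer $k^*=k^*(n,d)$ with the following properties. With hard budget $k^*$, for every distribution, the algorithm can pay stochastically at most the minimum of $n$ samples. With any smaller budget, its worst-case ratio is infinite. Moreover, with absolute constants,
$$\log_8\frac nd+\log^*d-O(1)\ \le\ k^*\ \le\ e\ln\frac nd+\log^*d+O(1).$$

One extra sample therefore lowers the required budget from $n$ to $\Theta(\ln n)$. With $\varepsilon n$ extra samples it is $\log^*n+O_\varepsilon(1)$.

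Finally, each additional acceptance adds one more logarithm to the i.i.d. bound of [AB26]. Write $\ln^{(k)}$ for the $k$-fold logarithm.

**Corollary 4.** Fix $k\ge1$ and $C>1$. Let $c$ be the least integer such that $cn$ samples and hard budget $k$ give ratio $C$, for all $n$ and all i.i.d. instances of spread at most $M$. Then $c=(1+o(1))\ln^{(k+1)}M$.

Apart from textbook facts, the proofs use one external result, a theorem of Addario-Berry and Ford stated in Section 4. The positive answer to Problem 2 does not depend on it.

## 2. The race rule

### 2.1 Properties of the recursion

When discussing a pair $(m,j)$ with $m,j\ge1$, we write
$$p=a(m-1,j),\qquad q=a(m-1,j-1).$$

The map $(p,q)\mapsto p(1-1/q)_+$ is nondecreasing in both arguments and is at most $p$. Hence $a(m,j)$ is nonincreasing in $m$. By induction on $m$, it is also nonincreasing in $j$. In particular $p\le q$, which gives $a(m,j)\ge p-1$. Therefore
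$$a(m+t,j)\ge a(m,j)-t,\qquad a(m,j)\ge n-m. \tag{2}$$
Iterating (1) gives
$$a(m+t,j+1)=a(m,j+1)\prod_{i=m}^{m+t-1}\Big(1-\frac1{a(i,j)}\Big)_+ . \tag{3}$$
If $a(m,j)>0$, then $p>0$ and $q>1$. With $\pi=\pi(m,j)=1/q$, we then have
$$a(m,j)=(1-\pi)p,\qquad (1-\pi)p+\pi q=a(m,j)+1. \tag{4}$$
Finally, $a(1,k)=n-1$ for $k\ge1$, so $\alpha\le1$ in Theorem 2.

### 2.2 The rule

Write $\mathrm{Exp}(\lambda)$ for the exponential law of rate $\lambda$. Let $F$ be the common distribution function and put $Q(h)=F^{-1}(1-e^{-h})$.

By randomizing at atoms, the algorithm can attach to the samples independent *levels* $Z_i\sim\mathrm{Exp}(1)$ with $X_i=Q(Z_i)$. The function $Q$ is nondecreasing. The prophet's level $\min_{i\le n}Z_i$ has law $\mathrm{Exp}(n)$.

The rule keeps a *held level* $H$. Its *state* $(m,j)$ records that $m$ samples and $j$ acceptances remain.

> **Race rule.** In state $(m,j)$, let $Z$ be the level of the next sample. If $j\ge1$ and $qZ<pH$, accept, set $H=Z$, and move to $(m-1,j-1)$. Otherwise reject and move to $(m-1,j)$.

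**Lemma 5.** Suppose $a(m,k)>0$. Start the rule in state $(m,k)$ with $H\sim\mathrm{Exp}(a(m,k))$, independent of the samples. Condition on any sequence of decisions leading to a state $(m',j)$. Then $H\sim\mathrm{Exp}(a(m',j))$. If $m',j\ge1$, the next sample is accepted with conditional probability $\pi(m',j)$.

In particular, the final held level $H_{\rm end}$ has law $\mathrm{Exp}(n)$.

*Proof.* We induct on the number of steps. Nothing changes when $j=0$.

Otherwise, by (4), $pH$ and $qZ$ are independent exponential variables with rates $1-\pi$ and $\pi$. Their minimum $W$ has law $\mathrm{Exp}(1)$ and is independent of which of them is smaller. The second is smaller with probability $\pi$.

After a rejection the held level is $W/p\sim\mathrm{Exp}(p)$. After an acceptance it is $W/q\sim\mathrm{Exp}(q)$. These are the required laws. ∎

It remains to supply the initial held level.

**Proof of Theorem 2(a).** Let $m'\le m$ be least with $a(m',k)=0$. In state $(m',k)$ we have $p>0$, and hence $0<q\le1$.

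Discard samples until $m'$ remain, and accept the next one. If its level is $Z$, put $H=Z/q$. Then $H\ge Z$ and $H\sim\mathrm{Exp}(q)$. Run the race rule from state $(m'-1,k-1)$. The payment is at most $Q(H_{\rm end})$, and $H_{\rm end}\sim\mathrm{Exp}(n)$ by Lemma 5. ∎

**Proof of the upper bound in Theorem 2(b).** Put $a=a(m,k)$. Run the race rule from $(m,k)$ with a fictitious initial level $H_0\sim\mathrm{Exp}(a)$. Let $\mathcal B$ be the event that it rejects the first $m-1$ samples. On $\mathcal B$, accept the last sample regardless of its value.

This uses at most $k$ acceptances. The payment is at most
$$Q(H_{\rm end})+\mathbf 1_{\mathcal B}X_m,$$
where $H_{\rm end}$ refers to the unmodified rule.

Our algorithm is this procedure with $H_0$ conditioned to exceed a number $T\ge0$. That event has probability $e^{-aT}$. Under the unconditioned law, Lemma 5 gives $\mathbb EQ(H_{\rm end})=\mathrm{OPT}$. Since $\mathcal B$ leads to state $(1,k)$ with $H=H_0$, the lemma also gives
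$$\Pr[H_0>T\mid\mathcal B]=e^{-(n-1)T}.$$
The sample $X_m$ is independent of $\mathcal B$ and $H_0$. Hence
$$\mathrm{ALG}\le e^{aT}\big(\mathrm{OPT}+e^{-(n-1)T}\,\mathbb EX\big).$$

Choose $e^{(n-1)T}=M/\alpha$. The ratio is at most $(M/\alpha)^\alpha(1+\alpha)\le(eM/\alpha)^\alpha$. Also $(e/\alpha)^\alpha\le e$. ∎

## 3. The matching lower bound

We use the truncated Pareto distribution of [ABF26, LW26], shifted to start at zero. Let
$$T=\frac{\ln M}{n-1},\qquad X=e^{n\min\{Z,T\}}-1,\qquad Z\sim\mathrm{Exp}(1).$$
Integrating tails gives $\mathrm{OPT}=nT$ and $\mathbb EX=\frac n{n-1}(M-1)$. The spread is therefore $(M-1)/\ln M\le M$.

Consider an algorithm that sees the levels, already holds level $h$, and has $m$ samples and $j$ acceptances left. It pays $e^{nH}-1$, where $H$ is the least level it holds at the end. Let $V_{m,j}(h)$ be its optimal expected payment. Every algorithm for our instance has $\mathrm{ALG}\ge V_{m,k}(T)$.

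We have $V_{0,j}(h)=V_{m,0}(h)=e^{nh}-1$. The function $V$ is nondecreasing in $h$ and nonincreasing in $j$, so a level above $h$ is never worth accepting. Therefore
$$V_{m,j}(h)=\mathbb E\min\{V_{m-1,j}(h),\,V_{m-1,j-1}(Z)\}. \tag{5}$$

On states with $a(m,j)>0$, define $G(0,j)=G(m,0)=0$ and
$$G(m,j)=(1-\pi)G(m-1,j)+\pi G(m-1,j-1)-\ln(1-\pi). \tag{6}$$
Clearly $G\ge0$.

We claim that $G(m,j)\ge G(m,j-1)$. This is immediate if $m=0$ or $j=1$. Otherwise, induction on $m$ and the inequality $\pi(m,j)\ge\pi(m,j-1)$ give
$$\begin{aligned}
G(m,j)&\ge G(m-1,j-1)-\ln(1-\pi(m,j))\\
&\ge G(m-1,j-1)-\ln(1-\pi(m,j-1))\ \ge\ G(m,j-1).
\end{aligned}$$

**Lemma 6.** If $a(m,j)>0$, then $V_{m,j}(h)\ge e^{G(m,j)}(e^{a(m,j)h}-1)$ for all $h\ge0$.

*Proof.* Equality holds if $m=0$ or $j=0$. Otherwise put $a=a(m,j)$, $A=e^{G(m-1,j)}$ and $B=e^{G(m-1,j-1)}$, so that $A\ge B$. By (5) and induction,
$$V_{m,j}(h)\ge f(h):=\mathbb E\min\{A(e^{ph}-1),B(e^{qZ}-1)\}=\int_0^{A(e^{ph}-1)}(1+v/B)^{-\pi}\,dv.$$
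Since $A\ge B$,
$$f'(h)=Ape^{ph}\Big(1+\frac AB(e^{ph}-1)\Big)^{-\pi}\ge Ape^{ph}\Big(\frac ABe^{ph}\Big)^{-\pi}=A^{1-\pi}B^\pi p\,e^{ah}.$$
Integrate from $0$ to $h$, and use $p/a=1/(1-\pi)$ and (6). ∎

Thus on our instance
$$\frac{\mathrm{ALG}}{\mathrm{OPT}}\ge e^{G(m,k)}\,\frac{M^\alpha-1}{nT}. \tag{7}$$
Since $G\ge0$ and $nT\le2\ln M$, this completes the proof of Theorem 2(b). Part (c) follows from (7), the identity $a(n,k)T=\alpha\ln M$, and the next lemma.

**Lemma 7.** If $a=a(n,k)>0$, then $G(n,k)\ge\ln(n/a)-31$.

*Proof.* Run the race rule from $(n,k)$ as in Lemma 5. Throughout the proof, "the past" means the past decisions. Let $J_i$ be the budget left after step $i$, and let $I_i=J_{i-1}-J_i$. Put
$$a_i=a(n-i,J_i),\qquad p_i=a(n-i,J_{i-1}).$$
Then $a_0=a$ and $a_n=n$. By (4) and (6), $G(n,k)=\mathbb E\sum_i\ln(p_i/a_{i-1})$. Telescoping gives
$$G(n,k)=\ln\frac na-\mathbb E\sum_{i=1}^n\ln\frac{a_i}{p_i}. \tag{8}$$

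By (2) and (4), $a_i-i$ is a nonnegative supermartingale starting at $a$. Indeed, its drift is $0$ while budget remains and $-1$ afterwards. Let $D=\max_i(a_i-i)/a$. The maximal inequality gives $\Pr[D>x]\le1/x$, so $\mathbb E\sqrt D\le2$.

Put $r_i=\max\{i,a\}$. By (2) and monotonicity, $p_i\ge r_i$. Consequently $\mathbb E[I_i\mid\text{past}]\le1/r_i$.

If $I_i=0$, then $a_i=p_i$. In all cases $a_i-p_i\le a_i-i\le aD$. Using $\ln(1+x)\le4x^{1/4}$, we obtain
$$\sum_i\ln\frac{a_i}{p_i}\le4D^{1/4}Y,\qquad\text{where } Y=\sum_iI_i\,(a/r_i)^{1/4}.$$
Now
$$\sigma:=\sum_i\frac{(a/r_i)^{1/4}}{r_i}\le a^{1/4}\int_0^\infty\max\{x,a\}^{-5/4}\,dx=5.$$
Since $a/r_i\le1$ and $\mathbb E[I_iI_l]\le1/(r_ir_l)$ for $i\ne l$, we have $\mathbb EY^2\le\sigma+\sigma^2\le30$. By Cauchy–Schwarz, the expectation in (8) is at most $4\sqrt{2\cdot30}<31$. ∎

## 4. The i.i.d. hard budget

We begin with an elementary estimate.

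**Lemma 8.** $a(n,k)\le ne^{-k/e}$.

*Proof.* For $m\le n$, put $\delta(m,j)=a(m,j)-(n-m)$. We show that whenever $a(m,j)>0$,
$$\delta(m,j)\le ne^{-j}\big(n/a(m,j)\big)^{e-1}.$$
This is clear if $m=0$ or $j=0$. Otherwise (4), induction and $p\le q$ give
$$\delta(m,j)=(1-\pi)\delta(m-1,j)+\pi\delta(m-1,j-1)\le ne^{-j}(n/p)^{e-1}\big(1+(e-1)\pi\big).$$
The claim follows because $1+(e-1)\pi\le(1-\pi)^{-(e-1)}$. At $(n,k)$ it reads $(a(n,k)/n)^e\le e^{-k}$. ∎

For $m=n$ this gives $\alpha\le2e^{-k/e}$. By Theorem 2, a hard budget of $e\ln\ln M+O_C(1)$ is therefore $C$-competitive. A budget of $n$ is trivially sufficient too, so this answers Problem 2.

For the sharp result, define
$$u_0(s)=1,\qquad u_j(s)=\exp\int_0^su_{j-1}(t)\,dt.$$

**Lemma 9.** We have $a_n(m,j)\le n/u_j(m/n)$. For fixed integers $j,c\ge1$, we have $a_n(cn,j)/n\to1/u_j(c)$ as $n\to\infty$.

*Proof.* Put $w_j(x)=n/u_j(x/n)$. Then $w_0\equiv n$, $w_j(0)=n$, and $w_j'=-w_j/w_{j-1}$ for $j\ge1$. By induction $u_j\ge u_{j-1}$, so $w_j'\ge-1$ for all $j$.

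If $z=w_{j-1}(m-1)>1$, it follows that
$$w_j(m)\ge w_j(m-1)\exp\Big(-\int_0^1\frac{dx}{z-x}\Big)=w_j(m-1)\Big(1-\frac1z\Big).$$
So $w_j(m)$ satisfies (1) with "$\ge$" in place of "$=$". Monotonicity of the recursion gives the first claim.

For the second, we show by induction on $j$ that $a_n(m,j)/n-1/u_j(m/n)\to0$ uniformly in $m\le cn$. The case $j=0$ is trivial. By (3) and the induction hypothesis,
$$\ln\frac{a_n(m,j)}n=-\frac1n\sum_{i<m}u_{j-1}(i/n)+o(1)=-\ln u_j(m/n)+o(1),$$
uniformly in $m\le cn$. ∎

A *random recursive tree* is grown from a root by attaching each new vertex to a uniformly random earlier vertex. Let $h_N$ be its height when it has $N$ vertices. Put
$$\kappa(x)=e\ln x-\tfrac32\ln\ln x.$$
On $[e,\infty)$ the function $\kappa$ is increasing, and it changes by $O(1)$ when $x$ changes by a constant factor.

**Theorem ([AF13, Corollary 1.3]).** $\mathbb Eh_N=\kappa(N)+O(1)$. For each $c<1/(2e)$, we have $\Pr[|h_N-\mathbb Eh_N|\ge t]=O_c(e^{-ct})$, uniformly in $N$ and $t\ge1$.

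**Lemma 10.** For $k\ge1$, we have $k=\kappa(u_k(1))+O(1)$.

*Proof.* We use the standard enumeration of increasing trees [BFS92]. A random recursive tree on $N$ vertices is uniform among the $(N-1)!$ increasingly labelled rooted trees. Let $y_k$ be the exponential generating function of such trees of height at most $k$.

Deleting the root leaves a set of increasing trees of height at most $k-1$. Hence $y_0(s)=s$ and $y_k'=\exp(y_{k-1})$. It follows that $y_k'=u_k$, that is,
$$u_k(s)=\sum_{i\ge1}\Pr[h_i\le k]\,s^{i-1}.$$

The coefficients are nonincreasing in $i$. Let $N$ be the last index whose coefficient is at least $1/2$. Then $N\ge3$. Applying the cited theorem to $N$ and $N+1$ gives $k=\kappa(N)+O(1)$.

It remains to show that $u_k(1)=\Theta(N)$. Clearly $u_k(1)\ge N/2$. At $s=1-\frac1{4N}$ we have
$$u_k(s)\le N+\frac1{2(1-s)}=3N.$$
Since $(1/u_k)'=-u_{k-1}/u_k\ge-1$, we get $1/u_k(1)\ge\frac1{3N}-\frac1{4N}$. So $u_k(1)\le12N$. ∎

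**Proof of the i.i.d. hard-budget entry of Theorem 1.** The case $n=1$ is trivial. Let $L=\ln M$. With $m=cn$ samples, Lemma 9 gives $\alpha\le2/u_k(c)$ for every $n\ge2$. If
$$u_k(c)\ge4L/\ln C, \tag{9}$$
then Theorem 2(a,b) gives $\ln R\le\frac12\ln C+o(1)$. Hence $R\le C$ for large $M$. Take $c=1$. By Lemma 10, the least $k$ satisfying (9) is $\kappa(L)+O_C(1)$.

Conversely, suppose budget $k$ gives ratio $C$ for every $n$. Let $n\to\infty$ in Theorem 2(c). By Lemma 9, the number $z=L/u_k(1)$ satisfies
$$(e^z-1)/z\le e^{31}C.$$
So $z=O_C(1)$, and Lemma 10 gives $k\ge\kappa(L)-O_C(1)$. ∎

**Proof of Corollary 4.** Condition (9) is sufficient. Letting $n\to\infty$ in the lower bound of Theorem 2(b) shows that $u_k(c)\ge L/\ln(1+2CL)$ is necessary.

For $j,s\ge1$ we have
$$u_j(s-1)\le\ln u_{j+1}(s)\le u_j(s),$$
because $u_j$ is increasing and $u_j\le u_j'$. Since $u_1(s)=e^s$, it follows that $\ln^{(k)}u_k(s)=s+O_k(1)$ as $s\to\infty$. Both conditions therefore give $c=(1+o(1))\ln^{(k)}L$. ∎

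## 5. Extra samples: proof of Theorem 3

Let $k^*$ be the least $k$ with $a(n+d,k)=0$. Theorem 2(a) gives the guarantee for budget $k^*$. For a smaller budget, Theorem 2(b) with $M\to\infty$ shows that the ratio is unbounded. It remains to estimate $k^*$.

**Upper bound.** Let $k_0=\lceil e\ln(16n/d)\rceil$. Lemma 8 gives $a(n,k_0)\le d/16$. Define
$$z_0=4,\qquad z_{i+1}=z_ie^{z_i/2},\qquad t_i=\lceil d/z_i\rceil.$$
If $a(m,j)\le d/z_i^2$, then (3) and monotonicity give
$$a(m+t_i,j+1)\le\frac d{z_i^2}\,e^{-t_iz_i^2/d}\le\frac d{z_{i+1}^2}.$$

Let $r$ be least with $z_r^2\ge d$. Since $z_{i+1}/2\ge e^{z_i/2}$, we have $r\le\log^*d+O(1)$. For $i<r$ we have $t_i\le2d/z_i$, so $\sum_{i<r}t_i<d$.

Therefore $a(n+d-1,k_0+r)\le1$. By (1), $a(n+d,k_0+r+1)=0$.

**Lower bound.** We use the inequality $(1-1/x)^x\ge1/4$ for $x\ge2$.

Suppose $x=a(n,j)\ge2$, and put $t=\lfloor x\rfloor\le n$. By (2) and (3),
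$$a(n,j+1)\ge a(n-t,j+1)(1-1/x)^t\ge t/4\ge x/8.$$
Let $k_1=\max\{0,\lfloor\log_8(n/(2d))\rfloor\}$. If $k_1>0$, then $a(n,k_1)\ge2d$, so $a(n+d,k_1)\ge d$ by (2). The last inequality also holds if $k_1=0$.

Next suppose $x=a(n+d,j)\ge2$. Again by (2) and (3),
$$a(n+d,j+1)\ge a(n-d,j+1)(1-1/x)^{2d}\ge d\cdot16^{-d/x}.$$
Put $y_j=d/a(n+d,j)$. Then $y_{k_1}\le1$, and $y_{j+1}\le16^{y_j}$ as long as $y_j\le d/2$. It thus takes at least $\log^*d-O(1)$ further steps for $y_j$ to exceed $d/2$. Hence $k^*\ge k_1+\log^*d-O(1)$. ∎

## 6. Algorithms for non-identical distributions

Relabel so that $X_1$ has the smallest mean. As in [ABF26], we always accept $X_1$. Assume $n\ge2$ and let $W=\min_{i\ge2}X_i$.

Attach independent uniform marks $\xi_i\in[0,1]$, and order the pairs $Y_i=(X_i,\xi_i)$ lexicographically. Put $S(y)=\Pr[\min_{i\ge2}Y_i>y]$. For $i\ge2$, define the level
$$Z_i=-\ln S(Y_i)\in[0,\infty].$$
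The levels are independent. Since $\min_{i\ge2}Y_i$ has no atoms, $Z_{\min}=\min_{i\ge2}Z_i$ has law $\mathrm{Exp}(1)$. Also, $X_i>x$ implies $Z_i\ge-\ln\Pr[W>x]$.

**Lemma 11.** Consider a rule that acts only on $Z_2,\dots,Z_n$. Let $Z^*$ be the least level it accepts, with $Z^*=\infty$ if there is none. Suppose that
$$\Pr[Z^*\ge h]\le\gamma e^{-h}\qquad\text{for }0\le h\le L.$$
Then running this rule and also accepting $X_1$ is $\gamma(1+Me^{-L})$-competitive.

*Proof.* By independence, the payment exceeds $x$ with probability at most
$$\Pr[X_1>x]\cdot\gamma\big(\Pr[W>x]+e^{-L}\big).$$
Integrating over $x$ gives $\gamma(\mathrm{OPT}+e^{-L}\mathbb EX_1)$. ∎

Both algorithms use the following rule, with parameters $L>0$ and $0\le g_0\le g_1\le\cdots$.

> **Gap rule.** Start with $H=L$. After $j$ acceptances, accept the next level $Z$ if $Z<H-g_j$, and then set $H=Z$.

Let $J$ be the number of levels accepted. The threshold $H-g_j$ never increases, so each accepted level is below $L$ and below all earlier levels.

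Levels are nonnegative, and every rejected level is at least the final threshold. Hence
$$\sum_{j<J}g_j<L, \tag{10}$$
and, for $h\le L$,
$$Z^*\ge h\ \Longrightarrow\ Z_{\min}\ge h-g_J. \tag{11}$$

### 6.1 Adversarial order

Take $L=\ln(kM)$ and $g_j=L/k$. By (10), $J\le k-1$, so the total number of acceptances is at most $k$. By (11), Lemma 11 applies with $\gamma=e^{L/k}$. The ratio is at most
$$(kM)^{1/k}(1+1/k)\le(ekM)^{1/k}.$$
For $k=\lceil2\ln M/\ln C\rceil$ and large $M$, this is at most $C$. Together with the trivial bound $n$, this proves the upper bounds in the last row of Theorem 1.

### 6.2 Random order

In random order, runs with many acceptances are rare, so later gaps can be much larger. We first show that, for $0\le y\le L$ and every integer $t\ge1$,
$$\mathbb E[t^J\mid Z_{\min}\ge y]\le(1+L)^{t-1}. \tag{12}$$

Under this conditioning the levels remain independent. The number $N$ of levels below $L$ is a sum of independent indicators. Their means $s_i$ satisfy $\prod_i(1-s_i)=e^{-(L-y)}$. Thus $\sum_is_i\le L$, and $\mathbb E\binom Nr\le L^r$ for every $r$.

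Given the levels, $J$ is at most the number of left-to-right minima in a uniform permutation of $N$ items. That number is distributed as a sum of independent Bernoulli variables with means $1,\frac12,\dots,\frac1N$. Its probability generating function at $t$ is
$$\prod_{i=1}^N\Big(1+\frac{t-1}i\Big)=\binom{N+t-1}{t-1}=\sum_r\binom{t-1}r\binom Nr.$$
Taking expectations proves (12).

Fix $\varepsilon\in(0,1)$ with $(1+\varepsilon)^2\le C$. For large $M$, set
$$L=\ln\frac M\varepsilon,\qquad b=\Big\lceil\frac{\sqrt L}{(\ln L)^2}\Big\rceil,\qquad j_0=\Big\lceil\frac{2b\ln(1+L)+\ln(1/\varepsilon)}{\ln b}\Big\rceil,$$
and take $g_j=(j-j_0)_+\ln b$.

*Ratio.* Let $0\le h\le L$. By (11),
$$\Pr[Z^*\ge h,\ J\le j_0]\le e^{-h}.$$
For $j>j_0$, use (11), and then (12) with $t=2b$ and $y=(h-g_j)_+$. Markov's inequality gives
$$\Pr[Z^*\ge h,\ J=j]\le e^{-h}\,b^{j-j_0}(1+L)^{2b}(2b)^{-j}\le\varepsilon2^{-j}e^{-h}.$$
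So Lemma 11 applies with $\gamma=1+\varepsilon$. The ratio is at most $(1+\varepsilon)^2\le C$.

*Hard budget.* We have $j_0=O(b)$ and $\ln b=(\frac12+o(1))\ln L$. By (10), on every run,
$$J\le j_0+1+\sqrt{2L/\ln b}=(2+o(1))\sqrt{\ln M/\ln\ln M}.$$

*Expected number.* Apply (12) with $t=2$ and $y=0$. Jensen's inequality gives $\mathbb EJ\le\log_2(1+L)$. Counting left-to-right minima also gives $\mathbb EJ\le1+\ln n$. The same algorithm therefore attains the expected upper bounds in the first two rows of Theorem 1.

## 7. The remaining lower bounds

### 7.1 A decreasing instance

Choose $\varepsilon_1,\dots,\varepsilon_n\in(0,\frac12]$. Put $v_0=1$ and $v_i=\varepsilon_1\cdots\varepsilon_i$. Let $X_1=v_1$. For $i\ge2$, let
$$X_i=\begin{cases}v_i&\text{with probability }1-\varepsilon_i,\\ 1&\text{with probability }\varepsilon_i.\end{cases}$$

Let $\mathcal F_i$ be the event that $X_l=1$ for all $l>i$. It has probability $v_n/v_i$. The minimum can equal $v_i$ only on $\mathcal F_i$. Hence $v_n\le\mathrm{OPT}\le nv_n$, and the spread is at most $v_1/v_n$.

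Let $\mathcal R_i$ be the event that the first $i$ arrivals are $X_1,\dots,X_i$ in this order, that $X_i=v_i$, and that $X_i$ is rejected. This event is independent of $\mathcal F_i$. The events $\mathcal R_i\cap\mathcal F_i$ are disjoint, and on the $i$-th of them the algorithm pays at least $v_{i-1}$. In either arrival model, therefore,
$$\frac{\mathrm{ALG}}{\mathrm{OPT}}\ge\frac1n\sum_{i=1}^n\frac{\Pr[\mathcal R_i]}{\varepsilon_i}. \tag{13}$$

**Adversarial order.** Use the order $1,\dots,n$ and take every $\varepsilon_i=1/(4C)$. By (13), a $C$-competitive algorithm has $\sum_i\Pr[\mathcal R_i]\le n/4$. Its expected number of acceptances is at least
$$\sum_i\big(1-\varepsilon_i-\Pr[\mathcal R_i]\big)\ge n/2.$$

The spread is at most $(4C)^{n-1}$, which is at most $M$ when $n\le1+\ln M/\ln(4C)$. Appending variables identically equal to $1$ does not affect the argument. So for every $n$ and $M$ we obtain the lower bound
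$$\frac12\min\Big\{n,\ \frac{\ln M}{\ln(4C)}\Big\}$$
on the expected number of acceptances, and hence also on a hard budget.

**Random order, hard budget.** Consider an algorithm with hard budget at most $n-1$. We may assume it is deterministic, since a randomized one is a mixture of deterministic ones with the same budget.

On the input $X_1=v_1,\dots,X_n=v_n$, presented in this order, it rejects some $X_i$. The first $i$ steps of this input occur with probability at least $(2n)^{-i}$. Thus $\Pr[\mathcal R_i]\ge(2n)^{-i}$.

Take $1/\varepsilon_l=C(2n)^{l+1}$ for every $l$. Then (13) shows that the ratio is at least $2C$. The logarithm of the spread is at most
$$\sum_{l=1}^n\big(\ln C+(l+1)\ln(2n)\big)=\big(\tfrac12+o(1)\big)n^2\ln n.$$
For fixed $\eta\in(0,1)$, let $n=\lfloor(2-\eta)\sqrt{\ln M/\ln\ln M}\rfloor$. The last display is then less than $\ln M$ for large $M$. So a hard budget of $(2-o(1))\sqrt{\ln M/\ln\ln M}$ is necessary.

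### 7.2 The expected number for i.i.d. costs

We follow the block argument of [ABF26], but choose a distribution for which every block has the same weight in $\mathrm{OPT}$. This removes the lower-order loss in their bound.

Let $B=\lceil4\ln(4C)\rceil$ and $r=\lfloor\log_B\min\{n,\ln M\}\rfloor$. We may assume $r\ge1$, since one acceptance is always needed. For $1\le l\le r$, put
$$t_0=\lfloor n/B^r\rfloor,\qquad t_l=t_0B^l,\qquad y_l=\frac1{4t_{l-1}}.$$
With $Z\sim\mathrm{Exp}(1)$, let
$$X=\sum_{l=1}^re^{ny_l}\,\mathbf 1\{Z>y_l\}.$$
Then $\mathrm{OPT}=r$. Since $t_0\ge n/(2B^r)$, the spread is at most $e^{ny_1}\le e^{B^r/2}\le M$.

Let $\mathcal A_l$ be the event that the first $t_{l-1}$ levels exceed $y_l$ and nothing is accepted at times in the block $(t_{l-1},t_l]$. If $\mathcal A_l$ occurs and all levels after time $t_l$ exceed $y_l$, then every accepted level exceeds $y_l$. Hence
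$$\mathrm{ALG}\ge\sum_le^{ny_l}\Pr[\mathcal A_l]\,e^{-(n-t_l)y_l}=e^{B/4}\sum_l\Pr[\mathcal A_l]\ge4C\sum_l\Pr[\mathcal A_l].$$

A $C$-competitive algorithm therefore has $\sum_l\Pr[\mathcal A_l]\le r/4$. Block $l$ contains an acceptance with probability at least $e^{-1/4}-\Pr[\mathcal A_l]\ge\frac34-\Pr[\mathcal A_l]$. So the expected number of acceptances is at least
$$r/2=\Omega_C(\min\{\ln n,\ln\ln M\}).$$

An i.i.d. instance is also a random-order instance. This completes the proof of Theorem 1. ∎

## References

- **[AB26]** Y. Azar and I. Biran. Competition complexity of min-prophet inequalities. arXiv:2611.39782, 2026.
- **[ABF26]** Y. Azar, I. Biran and A. Fiat. Multi choice min prophet. *ESA 2026*; arXiv:2607.05085.
- **[AF13]** L. Addario-Berry and K. Ford. Poisson–Dirichlet branching random walks. *Ann. Appl. Probab.* 23 (2013), 283–307.
- **[AGS02]** D. Assaf, L. Goldstein and E. Samuel-Cahn. Ratio prophet inequalities when the mortal has several choices. *Ann. Appl. Probab.* 12 (2002), 972–984.
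- **[AGS04]** D. Assaf, L. Goldstein and E. Samuel-Cahn. Two-choice optimal stopping. *Adv. Appl. Probab.* 36 (2004), 1116–1147.
- **[BFS92]** F. Bergeron, P. Flajolet and B. Salvy. Varieties of increasing trees. *CAAP 1992*.
- **[EHLM17]** H. Esfandiari, M. Hajiaghayi, V. Liaghat and M. Monemizadeh. Prophet secretary. *SIAM J. Discrete Math.* 31 (2017), 1685–1701.
- **[LM24]** V. Livanos and R. Mehta. Minimization is harder in the prophet world. *SODA 2024*, 424–461.
- **[LM25]** V. Livanos and R. Mehta. Minimization I.I.D. prophet inequality via extreme value theory: a unified approach. *EC 2025*, 1157–1179.
- **[LW26]** H. Li and X. Wu. Minimization prophet inequality with bounded costs. arXiv:2609.06464, 2026.
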